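\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sq}{\mathsf{q}}
\newcommand{\sfp}{\mathsf{p}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\step}[1]{\par\medskip\noindent\underline{Step #1:}\ }

\begin{document}
\title{Stability of Topological Order under Unbounded Interactions}
\author{Claude}
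\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the spectral gap of a frustration-free lattice Hamiltonian with local
topological quantum order is stable, uniformly in the volume, under perturbations that
are only relatively form-bounded. The on-site terms, the unperturbed interactions and the
perturbation may all be unbounded. Earlier general theorems require either a bounded
perturbation or a reference state that factorizes, and the remaining case was left open
in the work of Nachtergaele, Sims and Young. We construct a quasi-local unitary operator
that brings the perturbed Hamiltonian to a frustration-free normal form, up to a remainder
that decays with the length scale of the topological order. No propagation bound for the
perturbed dynamics is used. As an application, the toric code and the other standard
topological models keep their gap and their almost degenerate ground states when they are
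weakly coupled to optical phonons, with no cutoff on the number of bosons.
\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textbf{Topological memories and bosonic modes.}
Kitaev's toric code \cite{Kitaev} stores quantum information in ground states that no local
observable can distinguish. Its usefulness depends on two facts: a weak perturbation, applied
everywhere in the sample, should leave the gap open, and it should split the ground state
energy only by a tiny amount. The perturbations met in practice are often unbounded. Spins in
a solid couple to lattice displacements, and superconducting qubits are anharmonic oscillators.
Topological order is expected to survive such couplings, see for instance \cite{BN}. A typical
model is
\begin{equation}\label{intro}
H_{\mathrm{spin}}+\sum_x a_x^*a_x+\varepsilon\sum_x O_x\,(a_x+a_x^*),
\end{equation}
where $a_x$ annihilates a boson at the site $x$ and $O_x=O_x^*$ is a local spin operator, which
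need not commute with $H_{\mathrm{spin}}$. If each mode is truncated to $n$ bosons, the coupling
becomes bounded, with local norm of order $\varepsilon\sqrt n$. A theorem for bounded
perturbations therefore gives a range of $\varepsilon$ that shrinks to zero with the removal of
the cutoff.\bigskip

\noindent\textbf{Known stability theorems.}
The general results fall into two groups. The first one allows unbounded perturbations.
Yarotsky \cite{Yarotsky} treated relatively form-bounded perturbations of a Hamiltonian with a
product ground state, and reached the AKLT chain by grouping sites into blocks. The
Lie-Schwinger method of Fr\"ohlich and Pizzo \cite{FP} was extended to form-bounded
interactions in \cite{DFPR,DFP}, and very recently to lattice insulators, uniformly in the
lattice spacing \cite{DFP26}. These methods expand around a sum of commuting on-site or
on-block terms.

The second group allows topological order. Bravyi, Hastings and Michalakis \cite{BHM,BH} proved
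stability for commuting projector models. Michalakis and Zwolak \cite{MZ} removed
commutativity, assuming local topological quantum order (LTQO) and a local gap. Nachtergaele,
Sims and Young \cite{NSY2,NSY3} extended the theory to more general geometries and to the bulk
gap. More recent works treat stabilizer codes on graphs \cite{DKLOR,YL} and verify LTQO for
the hexagonal AKLT model \cite{JNY}. In all of them the local terms of the perturbation are
bounded.

In \cite[Section 1.1]{NSY2}, unbounded on-site terms and unbounded interactions are named as a
generalization that is not treated, and it is pointed out that the assumption of a product
state excludes topological order. To our knowledge, the gap of (\ref{intro}) has remained an
open question for general $O_x$, even for the toric code.\bigskip

\noindent\textbf{General assumptions.}
We keep the usual hypotheses of the second group: frustration-freeness, a gap, a polynomial
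local gap and LTQO. Operator norms are replaced throughout by form bounds relative to on-site
operators $K_x\geq0$, such as $a_x^*a_x$, which are terms of the unperturbed Hamiltonian. We also
allow an additional unbounded interaction of arbitrary size that annihilates the local ground
states, provided that the total energy remains coercive. This term accounts for the
dispersion of phonons.\bigskip

\noindent\textbf{Iterated unitary conjugations.}
The spectral flow used in \cite{BH,MZ,NSY2} owes its locality to Lieb-Robinson bounds for the
perturbed dynamics, and the standard bounds do not apply to our Hamiltonians. We use instead a
Newton iteration of local conjugations, in the tradition of \cite{DFFR,BHM}. The unitaries
preserve the form domain of $\sum_xK_x$, and the new terms that they generate are estimated
relative to this operator. Such weighted estimates appear in \cite{DFPR,DFP} and, for
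unitary flows on spin-boson models, in \cite{BMP}.

The main difficulty is the linearized equation. At each step it has to be solved with an
operator containing all the unbounded terms produced so far, and its solution has to be
local. We solve it in the energy norm. There the operator is uniformly well conditioned, and
its inverse can be updated from one length scale to the next by Schulz's iteration
\cite{Schulz}, as in the variant of Newton's method studied by Moser and Hald \cite{Moser,Hald}.
The approximate inverse is a polynomial in local maps, and frustration-freeness keeps its action
on a local excitation localized. The polynomial gives only a very poor bound on the norm of
the resulting local operator. LTQO then replaces this bound by the norm of the excitation
itself.\bigskip

\noindent\textbf{Main results.}
Theorem \ref{thm:nf} gives the normal form. Theorem \ref{thm:gap} deduces that the gap is
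stable, that the splitting is small, and that the perturbed low-energy states remain locally
indistinguishable. For short-range perturbations the splitting is stretched-exponentially
small in the length scale of LTQO. Corollary \ref{cor:phonon} covers dispersive optical phonons,
and (\ref{intro}) in particular. Corollary \ref{cor:onesided} covers interactions that are small
only from below and on the ground states, such as quartic couplings.

The results concern finite systems, with constants independent of the volume. They do not
cover acoustic phonons, for which there is no gap to begin with, nor interactions that fail to
be form-bounded by the on-site terms. We have not optimized any exponent.\bigskip

\noindent\textbf{Structure of the paper.}
\begin{itemize}
\item Section \ref{sec:model} defines the models. Section \ref{sec:main} states the results and
applies them to examples.
\item The other sections are technical. Section \ref{sec:local} collects local estimates,
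Section \ref{sec:lin} solves the linearized equation, and Section \ref{sec:iter} carries out the
iteration.
\end{itemize}

\noindent\textbf{General notation.}
We write $P^\perp\doteq1-P$ for a projection $P$. Inequalities between unbounded operators are
meant in the sense of forms. The \emph{data} are the constants
$\kappa,\nu,r_0,J,\gamma,\alpha,C_0,\xi,M,c_0$ and $s$ or $\theta$ of Condition \ref{cond}. The
letters $c,C$ denote positive constants that depend only on the data and may change from line
to line. In particular, they do not depend on the volume, on $\ell_*$ or on $\varepsilon$.

\section{Frustration-Free Systems with Unbounded Terms}\label{sec:model}

\subsection{Local Operators and Local Forms}

Let $(\Lambda,d)$ be a finite metric space whose points are at mutual distance at least $1$, and
let $b_x(r)$ be the closed ball of center $x$ and radius $r$. Each site carries a separable
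Hilbert space $\cH_x$ and a self-adjoint operator $K_x\geq0$. The choice $K_x=0$ is allowed. For
non-empty $X\subseteq\Lambda$, set
\[
K_X\doteq\sum_{x\in X}K_x,\qquad\Theta_X\doteq|X|+K_X .
\]
We denote by $\cA_X$ the bounded operators on $\bigotimes_{x\in X}\cH_x$, regarded as operators
on $\cH\doteq\bigotimes_{x\in\Lambda}\cH_x$. Let $\cQ$ be the form domain of $K_\Lambda$. Bounded
sesquilinear forms on $\cQ$ are identified with operators from $\cQ$ to its antidual
$\cQ^*\supseteq\cH$. The forms supported in $X$, and their norms, are
\[
\cF_X\doteq\{F=\Theta_X^{1/2}\hat F\,\Theta_X^{1/2}:\hat F\in\cA_X\},\qquad|F|_X\doteq\|\hat F\|.
\]
For symmetric $F$, $|F|_X$ is the least $t$ such that $\pm F\leq t\,\Theta_X$. If $A\in\cA_X$
preserves the form domain of $K_X$, we put
\[
\tn{A}_X\doteq\max\{\|A\|,\ \|\Theta_X^{1/2}A\,\Theta_X^{-1/2}\|\}.
\]
This is a Banach algebra norm. The form $A^*FB$ is $(\varphi,\psi)\mapsto F(A\varphi,B\psi)$, and
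\begin{equation}\label{module}
|A^*FB|_X\leq\tn{A}_X\,|F|_X\,\tn{B}_X .
\end{equation}
For skew-adjoint $A$, we write $[F,A]\doteq FA+A^*F$. This form vanishes if $F$ and $A$ have
disjoint supports.

For $X\subsetneq Y$ we have $\Theta_Y=\Theta_X+\Theta_{Y\setminus X}$, and $\cA_X$ commutes with
the second summand. Hence $|F|_Y\leq|F|_X$ and $\tn{A}_Y\leq\tn{A}_X$. We omit the index when the
supporting set has been specified.

\subsection{The Hamiltonian}

Fix an integer $r_0\geq1$ and non-negative forms $h_x\in\cF_{b_x(r_0)}$. Define
\[
H_X\doteq K_X+\sum_{x:\,b_x(r_0)\subseteq X}h_x,\qquad H_0\doteq H_\Lambda .
\]
These forms are closed. Let $P_X\in\cA_X$ be the projection onto $\ker H_X$, and
$P\doteq P_\Lambda$. Every term of $H_X$ is non-negative and hence annihilates $P_X$. Therefore,
\begin{equation}\label{ff}
K_XP_X=0,\qquad P_XP_Y=P_Y\quad(X\subseteq Y).
\end{equation}
In particular, $P_X$ commutes with $\Theta_X$. We consider two types of decay:
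\[
\text{(P)}\quad f(r)=r^{-s},\qquad\qquad\text{(E)}\quad f(r)=e^{-r^\theta},\quad\theta\in(0,1].
\]
In case (P) we assume $s\geq s_0$, where $s_0>4\nu$ depends only on the constants $\nu,\alpha$
below. It is fixed in Section \ref{sec:scales}.

\begin{condition}\label{cond}\mbox{}
\begin{itemize}
\item[S0] For $R\geq r\geq1$, a ball of radius $R$ contains at most $\kappa(R/r)^\nu$ points at
mutual distance at least $r$. In particular, $|b_x(R)|\leq\kappa R^\nu$.
\item[S1] $|h_x|\leq J$ for all $x$, and $P\neq0$.
\item[S2] $H_0\geq\gamma P^\perp$ and $H_{b_x(r)}\geq\gamma r^{-\alpha}P_{b_x(r)}^\perp$ for all
$x$ and $r\geq r_0$, where $\gamma>0$ and $\alpha\geq0$.
\item[S3] There are a unit vector $\Omega=P\Omega$ and constants $\xi>\nu$, $C_0\geq1$,
$\ell_*\geq4$ with the following property. Let $\omega\doteq\langle\Omega,\cdot\,\Omega\rangle$. If
$r,\ell\geq1$, $r+\ell\leq\ell_*$, $A\in\cA_{b_x(r)}$ and $Y=b_x(r+\ell)$, then
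\[
\|P_YAP_Y-\omega(A)P_Y\|\leq C_0\,r^\nu\ell^{-\xi}\|A\|.
\]
\item[S4] $D=\sum_x\sum_{r\geq r_0}D_{x,r}$, where $r$ runs over integers and the
$D_{x,r}\in\cF_{b_x(r)}$ are symmetric, with $|D_{x,r}|\leq Mf(r)$ and $D_{x,r}P_{b_x(r)}=0$.
For some $c_0>0$,
\[
L\doteq H_0+D\geq c_0H_0 .
\]
\item[S5] $V=\sum_x\sum_{r\geq r_0}V_{x,r}$, where the $V_{x,r}\in\cF_{b_x(r)}$ are symmetric and
$|V_{x,r}|\leq\varepsilon f(r)$.
\end{itemize}
\end{condition}

Hypothesis S0 holds for subsets of $\mathbb Z^\nu$ and for discrete tori. S1 is
frustration-freeness and S3 is LTQO. The constants $J$ and $M$ need not be small, and one may
take $D=0$. If all $K_x$ vanish and $D=0$, this is the usual setting for bounded interactions.

\begin{proposition}[The perturbed Hamiltonian]\mbox{}\newline
Under Condition \ref{cond} and for $\varepsilon\leq c$, the forms $L$ and $H\doteq L+V$ are closed
and semibounded on $\cQ$. They thus define self-adjoint operators, denoted by the same letters.
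\end{proposition}

\begin{proof}
By Lemma \ref{lem:rel}, $c_0H_0\leq L\leq CH_0$ and $\pm V\leq C\varepsilon(|\Lambda|+H_0)$. So both
form norms are equivalent to that of $H_0$.
\end{proof}

\section{Stability via Iterated Unitary Conjugations}\label{sec:main}

\subsection{Main Results}

Set $\phi(r)\doteq r^{-s/4}$ in case (P) and $\phi(r)\doteq e^{-r^\beta}$ in case (E). The exponent
$\beta>0$ depends only on $\kappa,\nu,\xi,\theta$ and is fixed in Section \ref{sec:scales}.

\begin{theorem}[Frustration-free normal form]\label{thm:nf}\mbox{}\newline
There is $\varepsilon_0>0$, depending only on the data, with the following property. If Condition
\ref{cond} holds with $\varepsilon\leq\varepsilon_0$, then there is a unitary $U$ with $U\cQ=\cQ$
such that:
\begin{itemize}
\item[(i)] For some $E\in\mathbb R$ and symmetric forms $N,\cR$,
\[
U^*HU=E+L+N+\cR,\qquad\pm N\leq C\varepsilon L,\qquad
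\pm\cR\leq C\varepsilon\,\phi(\ell_*)\,(|\Lambda|+L).
\]
\item[(ii)] For $O\in\cA_X$ and $\rho\geq1$, there is $O'$ supported in the
$\rho$-neighborhood of $X$, with $\|O'\|=\|O\|$ and
$\|U^*OU-O'\|\leq C\varepsilon|X|\phi(\rho)\|O\|$.
\end{itemize}
\end{theorem}

\begin{proof}
The unitary is constructed in Proposition \ref{prop:ind}, and Proposition \ref{prop:end} gives the
estimates.
\end{proof}

\begin{theorem}[Stability of the gap and of topological order]\label{thm:gap}\mbox{}\newline
In the setting of Theorem \ref{thm:nf}, let $\gamma_L\geq c_0\gamma$ satisfy
$L\geq\gamma_LP^\perp$. For a suitable $C$, put
\[
\gamma_1\doteq(1-C\varepsilon)\gamma_L,\qquad\zeta\doteq C\varepsilon|\Lambda|\,\phi(\ell_*),
\]
and assume $2\zeta<\gamma_1$. Then:
\begin{itemize}
\item[(i)] $\operatorname{spec}(H-E)\subseteq[-\zeta,\zeta]\cup[\gamma_1-\zeta,\infty)$.
\item[(ii)] The spectral projection $P'$ of $H-E$ for $[-\zeta,\zeta]$ satisfies
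$\|P'-UPU^*\|\leq(2\zeta/\gamma_1)^{1/2}<1$. In particular, $P'$ and $P$ have the same rank.
\item[(iii)] If $O\in\cA_X$ with $X\subseteq b_x(\ell_*/4)$, then for some $z\in\mathbb C$,
\[
\|P'OP'-zP'\|\leq C\big(|X|\,\phi(\ell_*/4)+\zeta^{1/2}\big)\|O\|.
\]
\end{itemize}
\end{theorem}

\begin{proof}
Let $\tilde H\doteq U^*HU-E$. We may take $\varepsilon_0$ so small that $C\varepsilon\leq1/2$.
Theorem \ref{thm:nf} gives
\begin{equation}\label{sandwich}
\gamma_1P^\perp-\zeta\leq\tilde H\leq(1+C\varepsilon)L+\zeta .
\end{equation}
Recall that $LP=0$. For $\mu\in(\zeta,\gamma_1-\zeta)$ and $\psi$ in the domain of $\tilde H$, the
mixed terms cancel in
\[
\operatorname{Re}\langle(P^\perp-P)\psi,(\tilde H-\mu)\psi\rangle
\geq(\gamma_1-\zeta-\mu)\|P^\perp\psi\|^2+(\mu-\zeta)\|P\psi\|^2 .
\]
So $\mu$ is not in the spectrum, which proves (i).

Let $\tilde P\doteq U^*P'U$. The lower bound in (\ref{sandwich}) gives
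$\gamma_1\|P^\perp\tilde P\|^2\leq2\zeta$. By (i), $\tilde H+\zeta\geq\gamma_1\tilde P^\perp$, and
the upper bound in (\ref{sandwich}) then gives $\gamma_1\|\tilde P^\perp P\|^2\leq2\zeta$. The
norm $\|\tilde P-P\|$ is the larger of these two norms, so (ii) follows.

For (iii), take $O'\in\cA_{b_x(\ell_*/2)}$ from Theorem \ref{thm:nf} (ii) with $\rho=\ell_*/4$, and
set $z=\omega(O')$. Lemma \ref{lem:ltqo} gives $\|PO'P-zP\|\leq C\phi(\ell_*/4)\|O\|$, because
$\beta<\sigma$ in case (E). Combine this with (ii).
\end{proof}

On tori with $\ell_*$ proportional to the side length, $|\Lambda|\phi(\ell_*)$ is bounded and tends
to zero with the size. The assumption $2\zeta<\gamma_1$ then holds for all sizes once
$\varepsilon$ is small. In case (E), it is enough that $\ell_*\geq C(\log|\Lambda|)^{1/\beta}$.

\begin{remark}[Discrete symmetry breaking]\mbox{}\newline
Suppose that all $K_x,h_x,D_{x,r},V_{x,r}$ are invariant under a group of on-site unitaries. Then
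S3 is needed only for invariant $A$, and Theorem \ref{thm:gap} (iii) holds for invariant $O$.
Indeed, the proof applies S3 only to operators built from these terms by algebraic operations
and functional calculus.
\end{remark}

\subsection{Examples: Spins Coupled to Phonons}

Let $H_{\mathrm{spin}}=\sum_xh_x$ be a quantum spin Hamiltonian satisfying S0--S3 with $K_x=0$. The
toric code, the quantum double models and the Levin-Wen models on a torus are of this type,
with $\ell_*$ proportional to the side length \cite{BHM,Cui,QW}. Attach to each site an
oscillator with position $\sq_x$ and momentum $\sfp_x$. Let $\mathsf W$ be a real symmetric
matrix such that $\mathsf W_{xy}=0$ for $d(x,y)>r_0$, and $0<w_-^2\leq\mathsf W\leq w_+^2$.

\begin{corollary}[Dispersive optical phonons]\label{cor:phonon}\mbox{}\newline
For each $x$, let $V_x$ be a symmetric polynomial of degree at most two in
$(\sq_y,\sfp_y)_{y\in b_x(r_0)}$, whose coefficients are spin operators of norm at most $1$
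supported in $b_x(r_0)$. Then Theorems \ref{thm:nf} and \ref{thm:gap} apply, in case (E) and with
$\gamma_L=\min\{\gamma,w_-\}$, to
\[
H_{\mathrm{spin}}+\frac12\sum_x\sfp_x^2+\frac12\sum_{x,y}\mathsf W_{xy}\sq_x\sq_y
+\varepsilon\sum_xV_x .
\]
Here the data include $w_\pm$, and locality refers to the modes $a_x$ defined in the proof.
\end{corollary}

\begin{proof}
Put $\varpi\doteq\mathsf W^{1/2}$ and
$a\doteq(\varpi^{1/2}\sq+i\varpi^{-1/2}\sfp)/\sqrt2$. The $a_x$ satisfy the canonical
commutation relations and define a new tensor factorization of $L^2(\mathbb R^\Lambda)$. The
phonon Hamiltonian equals $\sum\varpi_{xy}a_x^*a_y$ up to a constant.

Take $K_x=a_x^*a_x$. Then $P_X$ is the spin ground state projection tensored with the vacuum
projection of $X$. Compressing $A$ to the vacuum shows that S3 persists, and S2 holds with
$\min\{\gamma,1\}$.

Approximation by polynomials on $[w_-^2,w_+^2]$ shows that the entries of $\varpi$ and
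$\varpi^{\pm1/2}$ are bounded by $Ce^{-cd(x,y)}$. Moreover, a monomial of degree at most two in
the $a_y,a_y^*$, $y\in X$, has norm at most $C$ in $\cF_X$. Expand $V_x$ in these monomials and
group them by the distance of their sites from $x$. This gives S5 with $\theta=1/2$ and
$C\varepsilon$ in place of $\varepsilon$. In the same way, we group the symmetrized terms of
$D\doteq\sum(\varpi-1)_{xy}a_x^*a_y$, which annihilate the local vacua. Finally,
$\varpi\geq w_-$ gives $L\geq\min\{1,w_-\}H_0$ and the stated value of $\gamma_L$.
\end{proof}

\begin{corollary}[One-sided smallness]\label{cor:onesided}\mbox{}\newline
Assume S0--S3. Let $F_x\in\cF_X$, $X=b_x(r_0)$, be symmetric, with
\[
-\varepsilon\,\Theta_X\leq F_x\leq M\,\Theta_X,\qquad P_XF_xP_X\leq\varepsilon P_X,\qquad
\varepsilon\leq1.
\]
Then $H_0+\sum_xF_x$ satisfies Condition \ref{cond} in case (E), with $L\geq H_0$ and with
$C\sqrt\varepsilon$ in place of $\varepsilon$.
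\end{corollary}

\begin{proof}
Let $F\doteq F_x+\varepsilon\Theta_X\geq0$ and $D_{x,r_0}\doteq P_X^\perp FP_X^\perp\geq0$. The rest
is $V_{x,r_0}=-\varepsilon\Theta_X+FP_X+P_XFP_X^\perp$. The Cauchy-Schwarz inequality for $F$ gives
$|FP_X|^2\leq(M+1)(1+|X|)\varepsilon$.
\end{proof}

\noindent\textbf{Anharmonic example.}
Let $O_x=O_x^*$ be spin operators of norm at most $1$ supported in $b_x(r_0)$. For
$0<\varepsilon\leq1$, consider
\[
H_{\mathrm{spin}}+\sum_x(\sfp_x^2+\sq_x^2+\varepsilon\sq_x^4)
+\varepsilon\sum_{d(x,y)=1}(\sq_x-\sq_y)^4+\varepsilon\sum_xO_x\sq_x^3 .
\]
Take $K_x=\sfp_x^2+\sq_x^2+\varepsilon\sq_x^4-e$, where $e\in[1,1+3\varepsilon/4]$ is the lowest
eigenvalue. Then $K_x$ has gap at least $1$, and
$\sq_x^2+\varepsilon\sq_x^4\leq2(1+K_x)$. In its ground state, the expectation of
$\varepsilon\sq_x^4$ is at most $e-1$. Also $\varepsilon|\sq_x|^3\leq\sqrt\varepsilon(1+K_x)$. So
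Corollary \ref{cor:onesided} applies, with $C\sqrt\varepsilon$ in place of $\varepsilon$, and the
gap is stable for small $\varepsilon$. Note that the relative bound of the quartic coupling does
not tend to zero with $\varepsilon$.

\section{Local Estimates}\label{sec:local}

\subsection{Relative Bounds}

The second bound below is the mechanism by which \cite{BHM,MZ} deduce a gap from a normal form,
written here for forms.

\begin{lemma}[Sums of local forms]\label{lem:rel}\mbox{}\newline
Let $r\geq r_0$, and let $F_x\in\cF_{b_x(r)}$ be symmetric with $|F_x|\leq1$. Then
$\pm\sum_xF_x\leq Cr^\nu(|\Lambda|+H_0)$. If moreover $F_xP_{b_x(r)}=0$ for all $x$, then
$\pm\sum_xF_x\leq Cr^{2\nu+\alpha}H_0$.
\end{lemma}

\begin{proof}
Each site lies in at most $\kappa r^\nu$ of the balls, which gives the first bound. In the second
case, let $X=b_x(r)$. Then $F_x=P_X^\perp F_xP_X^\perp$, so (\ref{ff}) and S2 give
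\[
\pm F_x\leq|X|P_X^\perp+K_X\leq Cr^{\nu+\alpha}H_X .
\]
Each term of $H_0$ occurs in at most $\kappa r^\nu$ of the forms $H_{b_x(r)}$.
\end{proof}

\begin{lemma}[Reduction to bounded $h_x$]\label{lem:red}\mbox{}\newline
Without changing $L$, $V$ or any $P_X$, we may assume that $0\leq h_x\leq1$. The data are then
replaced by constants that depend only on the original data, with the same $\nu,\alpha,\xi$.
\end{lemma}

\begin{proof}
Let $X=b_x(r_0)$ and $h'_x\doteq P_X^\perp$. Define $H'_Y$ with $h'_x$ in place of $h_x$. As in the
previous proof, $h_x\leq J(|X|h'_x+K_X)$, while $h'_x\leq CH_X$ by S2. Summing over $x$ gives
$cH_Y\leq H'_Y\leq CH_Y$ for every $Y$. So the kernels agree, and S2 and the coercivity in S4
hold for $H'$. It remains to add $h_x-h'_x$ to $D_{x,r_0}$.
\end{proof}

\noindent From now on, $0\leq h_x\leq1$. The unbounded interactions are all contained in $D$ and $V$.

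\subsection{Local Topological Quantum Order}

\begin{lemma}[Iteration of LTQO]\label{lem:ltqo}\mbox{}\newline
Let $\sigma\doteq\min\{1/2,1-\nu/\xi\}$. If $1\leq r\leq\ell_*/2$, $A\in\cA_{b_x(r)}$ and
$Y=b_x(2r)$, then
\[
\|P_YAP_Y-\omega(A)P_Y\|\leq Ce^{-cr^\sigma}\|A\|,\qquad
\|AP_Y\|\leq\|A\Omega\|+Ce^{-cr^\sigma}\|A\|.
\]
\end{lemma}

\begin{proof}
Put $\ell\doteq(2C_0(2r)^\nu)^{1/\xi}\geq1$ and $A_0\doteq A-\omega(A)$. For $1\leq j\leq r/\ell$,
let $X_j\doteq b_x(r+j\ell)$ and $A_j\doteq P_{X_j}A_{j-1}P_{X_j}\in\cA_{X_j}$. Then $\omega(A_j)=0$,
and S3 gives $\|A_j\|\leq\|A_{j-1}\|/2$. By (\ref{ff}), $P_YA_0P_Y=P_YA_jP_Y$. Take
$j=\lfloor r/\ell\rfloor$ to obtain the first bound. The second one follows by applying the first
to $A^*A$.
\end{proof}

\subsection{Circuits}

We do not exponentiate a sum of local generators directly. A circuit of bounded depth has the
same first order and a strict light cone. Set $\chi\doteq\lceil\kappa\,26^\nu\rceil$.

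\begin{lemma}[Circuit associated with local generators]\label{lem:circ}\mbox{}\newline
Let $R\geq1$ and $a\leq1$. Let $A_x\in\cA_{b_x(12R)}$ be skew-adjoint with
$\kappa R^\nu\tn{A_x}\leq a$, and put $A\doteq\sum_xA_x$. There is a unitary $\cC$ with
$\cC\cQ=\cQ$ and the following properties.
\begin{itemize}
\item[(i)] $\cC$ is a product of $\chi$ layers, each of which is a product of gates with disjoint
supports. The gates are supported in balls of radius $13R$ whose centers are at mutual distance
at least $R$. Each gate $u$ satisfies $\tn{u}\leq e^a$ and $\tn{u-1}\leq2a$.
\item[(ii)] If $F\in\cF_{b_x(R)}$, then $\cC^*F\cC\in\cF_{b_x(R+26\chi R)}$, and in this space
\[
|\cC^*F\cC-F|\leq Ca|F|,\qquad|\cC^*F\cC-F-[F,A]|\leq Ca^2|F|.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Choose a maximal set $Z\subseteq\Lambda$ of points at mutual distance at least $R$. Assign each $x$
to a point $z(x)\in Z$ with $d(x,z(x))<R$. The operator $\tilde A_z\doteq\sum_{z(x)=z}A_x$ lies in
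$\cA_{b_z(13R)}$, and $\tn{\tilde A_z}\leq a$. By S0, each $b_z(26R)$ contains at most $\chi$ points
of $Z$. A greedy coloring with $\chi$ colors therefore makes the balls $b_z(13R)$ of equal color
disjoint. The gates are the $e^{\tilde A_z}$, and the layers are the color classes. This proves (i).

Conjugate $F$ one layer at a time. A gate that does not meet the current support cancels, and the
others enlarge its radius by at most $26R$. Thus $\cC^*F\cC=u^*Fu$, where $u$ is the ordered
product of the retained gates. By S0 there are at most $C$ of them, and they include all gates that
meet $b_x(R)$. Expanding the exponentials gives
$\tn{u-1-\sum'\tilde A_z}\leq Ca^2$, where the sum runs over the retained gates. Now use
(\ref{module}) and $[F,\sum'\tilde A_z]=[F,A]$.
\end{proof}

\section{The Linearized Equation}\label{sec:lin}

\subsection{Length Scales}\label{sec:scales}

Put $\lambda\doteq\max\{104\chi,2^{4/\sigma}\}$. In case (P), let $b\doteq0$. In case (E), let
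$b\doteq1$ and $s\doteq s_0$, and choose $\beta>0$ with $2\beta<\min\{\theta,\sigma\}$ and
$\lambda^{2\beta}\leq5/4$. Define
\[
R_k\doteq\lambda^kR_0,\qquad g_k\doteq R_k^{-s/2}\exp(-bR_k^{2\beta}),\qquad k\geq0.
\]
Directly from these definitions,
\[
g_{k+1}\leq\lambda^{-s/2}g_k,\qquad g_k^{3/2}\leq\lambda^{s/2}R_k^{-s/4}g_{k+1},\qquad
\sum_{r>R_k/(2\lambda)}f(r)\leq CR_k^{1-s/2}g_k .
\]

At a given scale $R$, we write $u\lesssim v$ for $u\leq CR^pv$, where $p$ depends only on $\nu$ and
$\alpha$. These powers come from volumes of balls and from Lemma \ref{lem:rel}. Only finitely
many such estimates occur below, and their constants do not depend on $R_0$. Let
$p\geq2\nu+\alpha+1$ bound all their exponents, and set $s_0\doteq16(p+1)$. Then fix
$R_0>(8r_0)^2$ so large that, for all $k\geq0$ and each of the finitely many constants $C$ concerned,
\begin{equation}\label{R0}
CR_k^p\leq g_k^{-1/8},\qquad Cg_k^{3/2}\leq g_{k+1},\qquad C\sum_{j\geq0}g_j^{3/4}\leq1,
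\end{equation}
\begin{equation}\label{tail}
CR_k^p\sum_{r>R_k/(2\lambda)}f(r)\leq g_k .
\end{equation}
A starting index $n_0$ is chosen after $R_0$, and $\varepsilon_0$ is chosen last.

\begin{definition}[Admissible sequences]\mbox{}\newline
A sequence $L_0,\dots,L_n$ is admissible if $L_k=\sum_xL_{k,x}$, where the
$L_{k,x}\in\cF_{b_x(R_k)}$ are symmetric, $L_{k,x}\Omega=0$ and $|L_{k,x}|\leq C_1$, and if
\[
\tfrac12c_0H_0\leq L_k\leq C_1H_0,\qquad\pm(L_{k+1}-L_k)\leq g_k^{3/4}H_0 .
\]
Here $C_1$ is a constant depending only on the data, given by Lemma \ref{lem:adm}.
\end{definition}

\subsection{Approximate Inverses in the Energy Norm}

Equip $\cQ$ and $\cQ^*$ with the norms $\|u\|_\pm\doteq\|(1+H_0)^{\pm1/2}u\|$. Define the isomorphism
$T:\cQ^*\to\cQ$ by
\begin{equation}\label{T}
T\doteq\frac{1+H_0}{1+H_0^2}=\sum_\pm\frac{1\pm i}{2}\,(H_0\pm i)^{-1}.
\end{equation}
It satisfies $(1+H_0)^{-1}\leq T\leq2(1+H_0)^{-1}$. In this subsection, operator norms refer to the
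scalar product $\langle u,T^{-1}v\rangle$ on $\cQ$, whose norm is equivalent to $\|\cdot\|_+$ within a
factor $\sqrt2$.

For an admissible sequence, $M_k\doteq TL_k$ is self-adjoint for this scalar product. It vanishes on
the range of $P$ and preserves the orthogonal complement $\cK\doteq P^\perp\cQ$. By S2,
\begin{equation}\label{M}
c\leq M_k|_{\cK}\leq C,\qquad\|M_{k+1}-M_k\|\leq2g_k^{3/4}.
\end{equation}

\begin{lemma}[Polynomial approximate inverse]\label{lem:inv}\mbox{}\newline
There is an integer $m$, depending only on the data and $R_0$, with the following property. Let
$L_0,\dots,L_n$ be admissible and $\mu_n\doteq2^nm$. Then there is an operator $G_n$ on $\cQ$ such that
\[
\|G_n|_{\cK}\|\leq C,\qquad\|(1-M_nG_n)|_{\cK}\|\leq g_n .
\]
It is a linear combination of words $M_{k_1}\cdots M_{k_j}$ with $0\leq j<\mu_n$, $k_i\leq n$ and
$\sum_iR_{k_i}\leq\mu_nR_0+2R_n$. The moduli of the coefficients sum to at most $2^{\mu_n}$.
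\end{lemma}

\begin{proof}
By (\ref{M}), there is $\tau\in(0,1]$, depending only on the data, such that
$0\leq1-\tau M_0\leq1-c$ on $\cK$. Choose $m$ with $(1-c)^m\leq g_0$, and set
\[
G_0\doteq\tau\sum_{j<m}(1-\tau M_0)^j,\qquad G_{k+1}\doteq2G_k-G_kM_{k+1}G_k .
\]
Then $1-M_0G_0=(1-\tau M_0)^m$ and $1-M_{k+1}G_{k+1}=(1-M_{k+1}G_k)^2$. Suppose that
$\|1-M_kG_k\|\leq g_k$ on $\cK$. Then $\|G_k\|\leq2\|M_k^{-1}\|\leq C$ on $\cK$. By (\ref{M}) and
(\ref{R0}), the next residual is at most
\[
(g_k+Cg_k^{3/4})^2\leq g_{k+1}.
\]
Let $j_k$ be the maximal length of a word of $G_k$, let $\rho_k$ be the maximal value of
$\sum_iR_{k_i}$, and let $\Sigma_k$ be the sum of the moduli of the coefficients. Initially,
$j_0<m$, $\rho_0\leq mR_0$ and $1+\Sigma_0\leq2^m$. The recursion gives
\[
j_{k+1}+1\leq2(j_k+1),\qquad\rho_{k+1}\leq2\rho_k+R_{k+1},\qquad1+\Sigma_{k+1}\leq(1+\Sigma_k)^2.
\]
Since $\lambda\geq4$, the remaining assertions follow.
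\end{proof}

\subsection{Local Excitations}

We need one external result, the Lieb-Robinson bound with unbounded on-site terms and
\emph{bounded} interactions; see \cite{NS} and \cite[Section 3]{NSY1}. Under S0, there are $C,v$,
depending only on $\kappa,\nu,r_0$, such that for all $Y\subseteq\Lambda$, all disjoint $X,X'$, and all
$A\in\cA_X$ and $B\in\cA_{X'}$,
\begin{equation}\label{LR}
\|[e^{itH_Y}Ae^{-itH_Y},B]\|\leq C|X|\,\|A\|\,\|B\|\,e^{v|t|-d(X,X')}.
\end{equation}
It applies because $\|h_x\|\leq1$, by Lemma \ref{lem:red}.

Let $S\doteq(1+K_\Lambda)^{1/2}$. Every $K_y$ annihilates $\Omega$. Therefore,
\begin{equation}\label{S}
S^{\pm1}B\Omega=(1+K_Y)^{\pm1/2}B\Omega,\qquad B\in\cA_X,\quad X\subseteq Y.
\end{equation}

\begin{lemma}[Action on local excitations]\label{lem:exc}\mbox{}\newline
Let $L_0,\dots,L_n$ be admissible, $R=R_n$, $1\leq r\leq14R$, $X=b_x(r)$ and $B\in\cA_X$.
\begin{itemize}
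\item[(i)] $\|B\Omega\|\leq\|S^{-1}B\Omega\|_+\lesssim\|B\Omega\|$ and
$\|SB\Omega\|_-\leq\|B\Omega\|\lesssim\|SB\Omega\|_-$.
\item[(ii)] For $k\leq n$, $L_kS^{-1}B\Omega=SB'\Omega$ with $B'\in\cA_{b_x(r+2R_k)}$ and
$\|B'\|\lesssim\|B\|$.
\item[(iii)] $TSB\Omega=S^{-1}B'\Omega+e$ with $B'\in\cA_{b_x(r+\sqrt R)}$, $\|B'\|\leq2\|B\|$ and
$\|e\|_+\lesssim e^{-c\sqrt R}\|B\|$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $u\doteq S^{-1}B\Omega$. By (\ref{S}), $u$ is obtained from $\Omega$ by an operator of $\cA_X$. So
any form that annihilates $\Omega$ and is supported outside $X$ also annihilates $u$.

(i) We have $\|u\|_+^2=\|B\Omega\|^2+\sum_y\langle u,h_yu\rangle$, and only $\lesssim1$ terms of the sum
are non-zero. This gives the first pair of inequalities. The second pair follows from
$K_\Lambda\leq H_0$ and from $\|B\Omega\|^2=\langle u,SB\Omega\rangle\leq\|u\|_+\|SB\Omega\|_-$.

(ii) Only the terms $L_{k,y}$ that meet $X$ contribute. Their sum is a form $F\in\cF_{X'}$, where
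$X'=b_x(r+2R_k)$, and $|F|\lesssim1$. By (\ref{S}), we can take
$B'\doteq(1+K_{X'})^{-1/2}F(1+K_{X'})^{-1/2}B$. Its norm is at most $|X'|\,|F|\,\|B\|$.

(iii) By (\ref{T}), it suffices to treat each resolvent. Let $Y\doteq b_x(r+\sqrt R)$ and
\[
w\doteq(H_Y\pm i)^{-1}(1+K_Y)^{1/2}B\Omega=S^{-1}B_\pm\Omega,
\]
where
\[
B_\pm\doteq(1+K_Y)^{1/2}(H_Y\pm i)^{-1}(1+K_Y)^{1/2}B\in\cA_Y .
\]
Since $K_Y\leq H_Y$, we have $\|B_\pm\|\leq\sqrt2\|B\|$. The terms of $H_0$ supported outside $Y$
annihilate $w$. Hence
\[
(H_0\pm i)^{-1}SB\Omega=w-(H_0\pm i)^{-1}{\sum_y}'h_yw,
\]
where the sum runs over the $\lesssim1$ sites $y$ for which $b_y(r_0)$ meets both $Y$ and its
complement. The resolvent maps $\cH$ to $\cQ$ with norm at most $\sqrt2$. So it remains to bound
$\|h_yw\|$ for these $y$.

We first remove the unbounded factor from $w$. Define
\[
B_1\doteq(K_X\pm i)^{-1}(1+K_X)^{1/2}B,\qquad B_2\doteq\sum_{z:\,b_z(r_0)\cap X\neq\emptyset}h_zB_1 .
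\]
Both operators are supported in $b_x(r+2r_0)\subseteq Y$ and have norm $\lesssim\|B\|$. The resolvent
identity for $H_Y$ and $K_Y$ gives
\[
w=B_1\Omega-(H_Y\pm i)^{-1}B_2\Omega
=B_1\Omega\pm i\int_0^\infty e^{-t}\,e^{\pm itH_Y}B_2e^{\mp itH_Y}\Omega\,dt .
\]
The distance from $b_y(r_0)$ to $b_x(r+2r_0)$ is at least $\sqrt R-4r_0\geq\sqrt R/2$. Since
$h_y\Omega=0$, we obtain $h_yB_1\Omega=0$ and
\[
\|h_yw\|\leq\int_0^\infty e^{-t}\,\|[h_y,e^{\pm itH_Y}B_2e^{\mp itH_Y}]\|\,dt .
\]
Use (\ref{LR}) for $t\leq\sqrt R/(4v)$, and the trivial bound $2\|B_2\|$ for larger $t$. The result is
$\lesssim e^{-c\sqrt R}\|B\|$.
\end{proof}

\subsection{Solution of the Linearized Equation}

\begin{proposition}[Removal of one local term]\label{prop:lin}\mbox{}\newline
There is $n_0\geq1$, depending only on the data and $R_0$, with the following property. Let
$n\geq n_0$ and $R=R_n$, with $28R\leq\ell_*$, and let $L_0,\dots,L_n$ be admissible. For each
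symmetric $F\in\cF_{b_x(R)}$ with $|F|\leq1$, there are a skew-adjoint $A\in\cA_{b_x(12R)}$ and
symmetric $N,F'\in\cF_{b_x(28R)}$ such that
\[
F+[L_n,A]=\omega(F)+N+F',\qquad NP_{b_x(28R)}=0,
\]
\[
\tn{A}+|N|\lesssim1,\qquad|F'|\lesssim g_n .
\]
\end{proposition}

\begin{proof}
We call a quantity \emph{negligible} if it is $\lesssim\exp(R^{\sigma/2}-cR^\sigma)$. For $n\geq n_0$ with
$n_0$ large, the negligible quantities below are at most $g_n$. This uses $2\beta<\sigma$ in case (E).

\step1 We solve the equation on the vector $\Omega$. Let $X\doteq b_x(R)$. By (\ref{S}),
$F\Omega=SB_F\Omega$, where $B_F\doteq(1+K_X)^{-1/2}FP_X\in\cA_X$ has norm at most $|X|$. In particular,
$\|F\Omega\|_-\lesssim1$. Put
\[
u\doteq-G_nTF\Omega .
\]
The operators $T$, $M_k$ and $G_n$ commute with $P$, and
$T(L_nu+P^\perp F\Omega)=(1-M_nG_n)P^\perp TF\Omega$. Lemma \ref{lem:inv} thus gives
\begin{equation}\label{u}
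\|P^\perp u\|_+\lesssim1,\qquad\|L_nP^\perp u+P^\perp F\Omega\|_-\lesssim g_n .
\end{equation}

\step2 We localize $u$. A word of $G_n$, applied to $TF\Omega$, is an alternating product of $T$ and of
forms $L_k$, with at most $\mu_n$ factors $T$. Apply Lemma \ref{lem:exc} (iii) and (ii) in turn. Since
$\lambda\geq2^{4/\sigma}$, we have $\mu_n\leq mR^{\sigma/4}$. So for $n_0$ large the radius never exceeds
\[
R+2(\mu_nR_0+2R)+\mu_n\sqrt R\leq6R .
\]
Each pair of factors multiplies the norm of the local operator by at most $CR^p$. Each error $e$ is
subsequently acted on only by operators $M_k$, whose norms on $\cQ$ are at most $C$. Summing over the
words, we find
\[
u=S^{-1}B_0\Omega+e,\qquad B_0\in\cA_{b_x(6R)},\qquad\|B_0\|\leq(CR^p)^{\mu_n},\qquad
\|e\|_+\leq(CR^p)^{\mu_n}e^{-c\sqrt R}.
\]
For $n_0$ large, $2(CR^p)^{\mu_n}\leq\exp(R^{\sigma/2})$. As $\sigma\leq1/2$, $\|e\|_+$ is negligible.

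Replace $B_0$ by $B_0-\omega(B_0)$. This changes $S^{-1}B_0\Omega$ by a multiple of $\Omega$. We now have
$\omega(B_0)=0$, $\|B_0\|\leq\exp(R^{\sigma/2})$ and $P^\perp u=P^\perp(S^{-1}B_0\Omega+e)$. Let
$Y\doteq b_x(12R)$. By Lemma \ref{lem:ltqo}, $\|P_YB_0P_Y\|$ is negligible. Since
$PS^{-1}B_0\Omega=PP_YB_0P_Y\Omega$, it follows that
\begin{equation}\label{close}
\|S^{-1}B_0\Omega-P^\perp u\|_+\quad\text{is negligible.}
\end{equation}

\step3 We construct the generator. By (\ref{u}), (\ref{close}) and Lemma \ref{lem:exc} (i),
$\|B_0\Omega\|\lesssim1$. The second bound of Lemma \ref{lem:ltqo} then gives $\|B_0P_Y\|\lesssim1$. This
is where the large bound on $\|B_0\|$ disappears. Define
\[
B\doteq(1+K_Y)^{-1/2}B_0P_Y,\qquad A\doteq B-B^* .
\]
We have $\|\Theta_Y^{1/2}B\|\leq|Y|^{1/2}\|B_0P_Y\|$, while $\Theta_Y^{1/2}B^*=|Y|^{1/2}B^*$ by (\ref{ff}).
Hence
\[
\tn{A}\leq\|\Theta_Y^{1/2}A\|\lesssim1 .
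\]
Moreover, $B\Omega=S^{-1}B_0\Omega$. The vector $B^*\Omega=S^{-1}(P_YB_0^*P_Y)\Omega$ has negligible norm
$\|\cdot\|_+$, by Lemma \ref{lem:exc} (i). With (\ref{u}) and (\ref{close}), this gives
\begin{equation}\label{hom}
\|L_nA\Omega+P^\perp F\Omega\|_-\lesssim g_n .
\end{equation}

\step4 We pass from vectors to forms. Let $W\doteq F+[L_n,A]-\omega(F)$ and $X_1\doteq b_x(14R)$. Only the
terms $L_{n,y}$ that meet $Y$ contribute to the commutator. So $W\in\cF_{X_1}$ is symmetric, and
$|W|\lesssim1$ by (\ref{module}). Since $L_n\Omega=0$,
\[
W\Omega=(L_nA\Omega+P^\perp F\Omega)+P\big(P_XFP_X-\omega(F)\big)\Omega .
\]
The operator $P_XFP_X\in\cA_X$ has norm at most $|X|$. The last vector is therefore negligible by Lemma
\ref{lem:ltqo}, and (\ref{hom}) gives $\|W\Omega\|_-\lesssim g_n$.

Put $Z\doteq(1+K_{X_1})^{-1/2}WP_{X_1}\in\cA_{X_1}$. Then $\|Z\|\lesssim1$ and $W\Omega=SZ\Omega$. Lemma
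\ref{lem:exc} (i) gives $\|Z\Omega\|\lesssim g_n$. With $Y_1\doteq b_x(28R)$, Lemma \ref{lem:ltqo} yields
\[
|WP_{Y_1}|_{Y_1}\leq\|ZP_{Y_1}\|\lesssim g_n .
\]
Take $N\doteq P_{Y_1}^\perp WP_{Y_1}^\perp$ and $F'\doteq WP_{Y_1}+P_{Y_1}WP_{Y_1}^\perp$. As $P_{Y_1}$ commutes
with $\Theta_{Y_1}$, we have $|N|\leq|W|$ and $|F'|\leq2|WP_{Y_1}|$.
\end{proof}

\section{The Iteration}\label{sec:iter}

\subsection{Inductive Hypotheses}

Split $D$ into shells:
\[
D^{(0)}_x\doteq\sum_{r\leq R_0/2}D_{x,r},\qquad
D^{(k)}_x\doteq\sum_{R_{k-1}/2<r\leq R_k/2}D_{x,r}\quad(k\geq1),\qquad
D^{(k)}\doteq\sum_xD_x^{(k)} .
\]
Define $V_x^{(k)}$ and $V^{(k)}$ in the same way. Fix $n_0$ as in Proposition \ref{prop:lin}. Let
$\varepsilon_1\doteq\min\{1,g_{n_0}/\sum_rf(r)\}$, take $\varepsilon_0\leq\varepsilon_1$, and put
\[
t\doteq\varepsilon/\varepsilon_1\in[\varepsilon,1],\qquad a_j\doteq tg_j^{7/8}.
\]
We may assume $t>0$. For $n\geq n_0$, we say that \emph{stage $n$ is reached} if we have the following
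objects.
\begin{itemize}
\item[I1] Circuits $\cC_j$, $n_0\leq j<n$, as in Lemma \ref{lem:circ} with $R=R_j$ and $a=a_j$. We put
$U_n\doteq\cC_{n_0}\cdots\cC_{n-1}$, with $U_{n_0}\doteq1$.
\item[I2] Symmetric forms $N_{j,x}\in\cF_{b_x(R_j)}$, $n_0<j\leq n$, with $N_{j,x}P_{b_x(R_j)}=0$ and
$|N_{j,x}|\leq a_{j-1}$. We put $N_j\doteq\sum_xN_{j,x}$ and
\[
L_k\doteq H_0+\sum_{j\leq k}D^{(j)}+\sum_{n_0<j\leq k}N_j,\qquad0\leq k\leq n.
\]
\item[I3] A real number $E_n$ and symmetric $F_{n,x}\in\cF_{b_x(R_n)}$ with $|F_{n,x}|\leq tg_n$, such that
\[
U_n^*\Big(H_0+\sum_{k\leq n}(D^{(k)}+V^{(k)})\Big)U_n=E_n+L_n+\sum_xF_{n,x}.
\]
\end{itemize}

\begin{lemma}[Admissibility]\label{lem:adm}\mbox{}\newline
Under I2, the sequence $L_0,\dots,L_n$ is admissible, and
$\pm N_{k+1}\leq\frac12tg_k^{3/4}H_0$ for $n_0\leq k<n$.
\end{lemma}

\begin{proof}
The bound on $N_{k+1}$ follows from Lemma \ref{lem:rel} and (\ref{R0}). Likewise, (\ref{tail}) gives
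$\pm D^{(k+1)}\leq\frac12g_{k+1}H_0$ for all $k\geq0$. This proves the bound on the increments. Since
$L=H_0+\sum_{j\geq0}D^{(j)}$, it also gives
\[
\pm(L_k-L)\leq\sum_{j\geq0}g_j^{3/4}H_0\leq\tfrac12c_0H_0 .
\]
Now use $c_0H_0\leq L\leq CH_0$. The local terms
$L_{k,x}\doteq K_x+h_x+\sum_jD_x^{(j)}+\sum_jN_{j,x}$ annihilate $\Omega$, and their norms are at most
$3+M\sum_rf(r)$.
\end{proof}

\begin{lemma}[Conjugation of long-range terms]\label{lem:far}\mbox{}\newline
Under I1, conjugation by $U_n$ enlarges supports by at most $R_n/2$. For $k\geq n$, the form
\[
\Delta^n_{k,x}\doteq U_n^*(D_x^{(k)}+V_x^{(k)})U_n-D_x^{(k)}
\]
belongs to $\cF_{b_x(R_k)}$ and satisfies $|\Delta^n_{k,x}|\leq\frac12tg_k$.
\end{lemma}

\begin{proof}
The supports grow by at most $\sum_{j<n}26\chi R_j\leq R_n/2$, because $\lambda\geq104\chi$. So in
$\Delta^n_{k,x}$ we can replace $U_n$ by the ordered product $u$ of the retained gates. All of them are
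supported in $X\doteq b_x(R_k)$.

Their number may be large, and we use the additivity of $\Theta$. Let $w$ be a product of gates $u_i$ from
one layer of $\cC_j$, with disjoint supports $X_i\subseteq X$. Then
\[
w^*\Theta_Xw=\sum_iu_i^*\Theta_{X_i}u_i+\Theta_{X\setminus\bigcup_iX_i}\leq e^{2a_j}\Theta_X ,
\]
where $\Theta_\emptyset\doteq0$. Hence every initial segment of the product $u$ has norm
$\tn{\cdot}_X\leq\exp(\chi\sum_ja_j)\leq2$, by (\ref{R0}). Each circuit contributes at most $|X|$ gates. A
telescopic sum thus gives $\tn{u-1}_X\leq4|X|\sum_ja_j\leq C|X|t$. By (\ref{module}),
\[
|\Delta^n_{k,x}|\leq C|X|\,t\,|D_x^{(k)}|+4|V_x^{(k)}|\leq CR_k^\nu\,t\sum_{r>R_k/(2\lambda)}f(r).
\]
Now apply (\ref{tail}).
\end{proof}

\subsection{The Inductive Step}

\begin{proposition}[From one scale to the next]\label{prop:ind}\mbox{}\newline
Stage $n_0$ is reached. If stage $n$ is reached and $R_{n+1}\leq\ell_*$, then stage $n+1$ is reached, with
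the same earlier circuits and forms $N_{j,x}$.
\end{proposition}

\begin{proof}
For stage $n_0$, take $E_{n_0}=0$ and $F_{n_0,x}=\sum_{k\leq n_0}V_x^{(k)}$. Its norm is at most
$\varepsilon\sum_rf(r)\leq tg_{n_0}$.

Suppose that stage $n$ is reached, and let $R=R_n$. We have $28R\leq R_{n+1}\leq\ell_*$. By Lemma
\ref{lem:adm}, Proposition \ref{prop:lin} applies to $F_{n,x}/(tg_n)$. After rescaling, it gives
\begin{equation}\label{lin}
F_{n,x}+[L_n,A_x]=\omega(F_{n,x})+N_{n+1,x}+F'_x,
\end{equation}
with $\tn{A_x}+|N_{n+1,x}|\lesssim tg_n$ and $|F'_x|\lesssim tg_n^2$. By (\ref{R0}),
\[
\kappa R^\nu\tn{A_x}\leq a_n,\qquad|N_{n+1,x}|\leq a_n,\qquad|F'_x|\leq tg_n^{15/8}.
\]
The form $N_{n+1,x}$ annihilates $P_{b_x(R_{n+1})}$ by (\ref{ff}), so I2 holds. Lemma \ref{lem:circ} provides
the circuit $\cC_n$ required in I1.

Let $A\doteq\sum_xA_x$ and
\[
F''_x\doteq\big(\cC_n^*L_{n,x}\cC_n-L_{n,x}-[L_{n,x},A]\big)+\big(\cC_n^*F_{n,x}\cC_n-F_{n,x}\big).
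\]
By Lemma \ref{lem:circ} (ii), $F''_x\in\cF_{b_x(R_{n+1})}$ and
$|F''_x|\leq C(a_n^2+a_ntg_n)\leq Ctg_n^{7/4}$. Summing (\ref{lin}) over $x$, we obtain
\[
\cC_n^*\Big(L_n+\sum_xF_{n,x}\Big)\cC_n=L_n+N_{n+1}+\sum_x\big(\omega(F_{n,x})+F'_x+F''_x\big).
\]
To this identity we add
\[
U_{n+1}^*(D^{(n+1)}+V^{(n+1)})U_{n+1}=D^{(n+1)}+\sum_x\Delta^{n+1}_{n+1,x}.
\]
This yields I3 at stage $n+1$, with
\[
E_{n+1}\doteq E_n+\sum_x\omega(F_{n,x}),\qquad F_{n+1,x}\doteq F'_x+F''_x+\Delta^{n+1}_{n+1,x}.
\]
Indeed, (\ref{R0}) and Lemma \ref{lem:far} give
$|F_{n+1,x}|\leq Ctg_n^{7/4}+\frac12tg_{n+1}\leq tg_{n+1}$.
\end{proof}

\subsection{The Normal Form}

The parameters $R_0$, $n_0$ and $\varepsilon_1$ have now been fixed in terms of the data. In particular,
$t\leq C\varepsilon$. Let $n_*$ be the least $n\geq n_0$ with $R_{n+1}>\ell_*$. By Proposition \ref{prop:ind},
stage $n_*$ is reached.

\begin{proposition}[Final estimates]\label{prop:end}\mbox{}\newline
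The unitary $U\doteq U_{n_*}$ satisfies assertions (i) and (ii) of Theorem \ref{thm:nf}.
\end{proposition}

\begin{proof}
The geometric decrease of $g_k$ and the definition of $\phi$ give, for every $n$,
\begin{equation}\label{sum}
\sum_{k\geq n}g_k^{7/8}\leq Cg_n^{7/8}\leq C\phi(R_{n+1}).
\end{equation}

\step1 Add the shells $k>n_*$ to I3. This gives $U^*HU=E+L+N+\cR$, with
\[
E\doteq E_{n_*},\qquad N\doteq\sum_{n_0<j\leq n_*}N_j,\qquad
\cR\doteq\sum_xF_{n_*,x}+\sum_{k>n_*}\sum_x\Delta^{n_*}_{k,x}.
\]
By Lemma \ref{lem:adm}, $\pm N\leq CtH_0\leq C\varepsilon L$. Lemmata \ref{lem:rel} and \ref{lem:far} give
\[
\pm\cR\leq Ct\sum_{k\geq n_*}R_k^\nu g_k\,(|\Lambda|+H_0)\leq C\varepsilon\,\phi(\ell_*)(|\Lambda|+L),
\]
where we used (\ref{R0}), (\ref{sum}) and $R_{n_*+1}>\ell_*$. This is assertion (i).

\step2 Let $O\in\cA_X$ and $O_j\doteq U_j^*OU_j$. By Lemma \ref{lem:far}, $O_j$ is supported in the
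$R_j/2$-neighborhood of $X$. By S0, at most $C|X|$ gates of $\cC_j$ meet this set. Therefore,
\[
\|O_{j+1}-O_j\|=\|[O_j,\cC_j]\|\leq C|X|\,a_j\|O\|.
\]
Let $n$ be the largest index in $[n_0,n_*]$ with $R_n\leq2\rho$, or $n=n_0$ if there is none. Then
$O'\doteq O_n$ is supported in the $\rho$-neighborhood of $X$. If $n=n_*$, it equals $U^*OU$. Otherwise
$R_{n+1}>\rho$, and (\ref{sum}) gives
\[
\|U^*OU-O'\|\leq C|X|\,\|O\|\sum_{j\geq n}a_j\leq C\varepsilon|X|\,\phi(\rho)\|O\|.
\]
This is assertion (ii).
\end{proof}

\end{document}
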